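\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\eps}{\varepsilon}
\newcommand{\Seq}{\textup{\textsc{Seq}}}
\newcommand{\Cyc}{\textup{\textsc{Cyc}}}
\newcommand{\Set}{\textup{\textsc{Set}}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}

\title{Effective Multivariate Asymptotics and Limit Laws\\ of Combinatorial Systems}
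\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pivoteau and Salvy have shown how to go automatically from a combinatorial specification to the asymptotics of its counting sequence, when the singularities are algebraic-logarithmic. We treat several variables and probability laws, with no assumption of irreducibility or genericity and none on the singularities. For every multivariate context-free specification and every $\eps>0$, one implicit exp-log formula per residue class gives \emph{all} the coefficients within a factor $1+\eps$: in every direction, across phase transitions and up to the boundary of the support. Labeled cycles are allowed, and so are sets, under a restriction that cannot be dropped. For every labeled specification, without restriction, the joint law of the additive parameters has such a formula in total variation. Consequently, along residue classes, these parameters converge in law under every exp-log normalization, and every continuous affine limit law comes with a local limit theorem. Formulas and limits are computable if Schanuel's conjecture holds, and deciding which phases occur is exactly as hard as deciding the theory of the real exponential field. The proofs rest on a result of independent interest: integrals of nonnegative functions definable in that field are definable up to a factor $1+\eps$.
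\end{abstract}

\begin{small}\tableofcontents\end{small}

\section{Introduction}

The symbolic method of Flajolet and Sedgewick~\cite{FS} is meant to answer two questions from a specification alone: how many structures of size $n$ there are, and what a random one looks like. The automation of this method goes back to Flajolet, Salvy and Zimmermann~\cite{FSZ}. Recently, Pivoteau and Salvy~\cite{PS} answered the first question for all labeled specifications with algebraic-logarithmic singularities, assuming Schanuel's conjecture. They list limit distributions and multivariate asymptotics among the parts of the theory that remain to be automated. These two problems are the subject of this article. We begin with an outline of the results and of their relation to earlier work.

\paragraph{Uniform Multivariate Asymptotics}
Analytic combinatorics in several variables~\cite{PWM} estimates a coefficient $a_{\bs n}$ when the direction of $\bs n$ stays in a compact set on which the relevant critical points keep the same geometry. Its algorithms require generic hypotheses~\cite{MS}. Changes of geometry have been analyzed one type at a time~\cite{BFSS,Lladser}, and regimes where the coordinates of $\bs n$ have different orders of magnitude need other methods again.

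Theorem~\ref{thm:A} covers all regimes at once. For every context-free specification there is a modulus $q$ with the following property. For each $\eps>0$ and each residue class modulo $q$, some function $\Phi$ definable in the real exponential field satisfies
\[e^{-\eps}\Phi(\bs n)\le a_{\bs n}\le e^{\eps}\Phi(\bs n)\qquad\text{for every $\bs n\in\N^d$ in the class.}\]
Concretely, such a function has finitely many regimes, and its values are given by finitely many systems of equations built from polynomials and exponentials, of which saddle-point equations are typical. The theorem also allows $\Cyc$ freely and $\Set$ under a decidable condition. Without a condition it fails already for two variables (Example~\ref{ex:wild}).

\paragraph{Limit Laws}
Gaussian limit laws are known for quasi-powers and for irreducible systems~\cite{BR83,Drmota},~\cite[Ch.~IX]{FS}. Reducible systems produce many other laws. They have been studied for regular languages~\cite{GL,BBPT}, for particular positive systems~\cite{BD} and for composition schemes~\cite{BFSS,BKW}. To our knowledge, even the existence of limit laws was not known for general context-free specifications.

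We prove it for all labeled specifications. The law of the parameters is given by a definable formula up to $\eps$ in total variation (Theorem~\ref{thm:B}). Along residue classes, every definable normalization leads to a limit law. Every nondegenerate law that can be reached by any affine normalization along any subsequence is reached in this way. If that law is continuous, it has a density and a local limit theorem holds (Theorem~\ref{thm:C}). The structures may carry weights depending on $n$, so that critical windows are included.

\paragraph{Integrals and Sums}
No singularity is located or analyzed in the proofs of these theorems. Lagrange inversion expresses a coefficient as a sum of nonnegative terms over the lattice points of a polyhedron; the usefulness of this form for asymptotics was pointed out by Bender and Richmond~\cite{BR98}. What is needed is then a Laplace method that is uniform in all parameters.

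For integrals, this is Theorem~\ref{thm:int}. Exact descriptions of parametric integrals are known for subanalytic integrands~\cite{CLR,CM}, which excludes unbounded exponentials. Definable approximations of volumes with \emph{additive} error are due to Karpinski and Macintyre~\cite{KM}. We obtain a \emph{relative} error, by making uniform in the parameters the asymptotic integration in Hardy fields of finite rank~\cite{Rosenlicht}. Section~\ref{sec:sums} passes from integrals to sums, in the spirit of the principle of Lipschitz and Davenport~\cite{Davenport,BW}. It also applies to all positive hypergeometric multisums (Corollary~\ref{cor:hyper}).

\paragraph{Effectivity}
All constructions are effective given a decision procedure for the real exponential field, which exists under Schanuel's conjecture~\cite{MW} (Theorem~\ref{thm:eff}). For specifications with weights, such a procedure is also necessary (Theorem~\ref{thm:tarski}). Section~\ref{sec:conclusion} states what is left open.

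\section{Specifications and Main Results}\label{sec:main}

\subsection{Specifications and their Trees}
A \emph{specification} in the variables $z_1,\dots,z_d$ is a system $Y_i=H_i$, $1\le i\le\nu$, where each $H_i$ is one of
\[c\in\Q_{>0},\qquad z_h,\qquad Y_j+Y_l,\qquad Y_jY_l,\qquad \exp(Y_j),\qquad \ln\frac1{1-Y_j},\]
with $j\ne l$. The indices $i$ are called \emph{types}, and those of the last two kinds are $\Set$ and $\Cyc$ types. The systems of~\cite{PS} take this form after adding equations, $\Seq$ being replaced by $Y=1+Y_jY$. A specification without $\Set$ and $\Cyc$ is \emph{context-free}.

A \emph{tree} is a finite plane tree whose nodes have types, the root being of type~1 unless stated otherwise. In the six cases above, a node of type $i$ has respectively: no child; no child; one child, of type $j$ or $l$; two children, of types $j$ and $l$; any number $k\ge0$ of children of type $j$; any number $k\ge1$ of them. Its weight is respectively $c$, $1$, $1$, $1$, $1/k!$, $1/k$. The weight of a tree is the product of the weights of its nodes. Its \emph{degree} $\bs n\in\N^d$ counts its leaves $z_1,\dots,z_d$.

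We always assume that there are finitely many trees of each degree, as is the case for well-founded systems. The coefficient $a_{\bs n}=[\bs z^{\bs n}]Y_1$ is then the total weight of the trees of degree $\bs n$.

\begin{definition}\label{def:moderate}
In a tree, let $m_i$ be the number of nodes of type $i$ and $k_i$ the total number of their children. A specification is \emph{moderate} if each $\Set$ type $i$ satisfies one of the following:
\begin{enumerate}
\item there is a constant $C$ such that every tree has $m_i\le C$ or $k_i\le Cm_i$;
\item there is an index $h$ such that every tree has $m_i=n_h$.
\end{enumerate}
\end{definition}
All specifications without $\Set$ are moderate, and so are the usual ones for permutations, Cayley trees and functional graphs. Any specification becomes moderate when each $\Set$ is multiplied by a new variable.

A \emph{marked specification} is a specification in variables $z,u_1,\dots,u_d$ with finitely many trees of each \emph{size}, the size being the degree in $z$. For positive weights $\bs u$, put $a_n(\bs u)=\sum_{\bs j}a_{n,\bs j}\bs u^{\bs j}$. When this is not~0, define a random vector $\bs X_n$ by
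\[\PP_{\bs u}(\bs X_n=\bs j)=a_{n,\bs j}\,\bs u^{\bs j}/a_n(\bs u).\]
For $\bs u=\bs1$, this is the vector of the numbers of marks in a uniform labeled structure of size~$n$.

\subsection{Definable and Tame Functions}
A subset of $\R^\ell$ is \emph{definable} if it is described by a first-order formula in $0,1,+,\times,<,\exp$, with quantifiers ranging over $\R$. A function, possibly with infinite values, is definable if its graph is. Two known results are used.

\begin{description}
\item[(O1)] The real exponential field is o-minimal~\cite{Wilkie} and has analytic cell decomposition~\cite{DM}. We use the standard consequences~\cite{Dries}. In a definable family of sets, the number of connected components is bounded. In a definable family of functions of one variable, the number of monotone pieces is bounded, and each function has a limit at $+\infty$ in $[-\infty,\infty]$. The boundary of a definable set has empty interior.
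\item[(O2)] For every definable $f:\R^\ell\to\R$ there is a finite list of square systems $\bs P(x,\bs t)=\bs0$, made of polynomials in the coordinates of $x$ and $\bs t$ and in their exponentials, with the following property. For every $x$, the value $f(x)$ is the first coordinate of a solution $\bs t$ of one of them at which $\partial\bs P/\partial\bs t$ is invertible. This is the description of definable closure by Jones and Wilkie~\cite[\S4]{JW}, combined with the compactness theorem.
\end{description}

\begin{notation}
The number $\eps$ is a positive rational, and $a\approx_\eps b$ means $e^{-\eps}b\le a\le e^\eps b$.
\end{notation}

\begin{definition}
Let $\Omega\subset\R^\ell$ be definable. A function of $(x,\bs n)\in\Omega\times\N^d$ is \emph{$q$-definable} if it coincides with a definable function on each residue class of $\bs n$ modulo $q$. A nonnegative function $a$ is \emph{tame with modulus $q$} if for every $\eps$ there is a $q$-definable $\Phi$ such that $a\approx_\eps\Phi$ on all of $\Omega\times\N^d$.
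\end{definition}
The modulus does not depend on $\eps$. The formula does, and this absorbs the special functions, such as the error function, that appear in transitions.

\subsection{Statements}
\begin{theorem}[Uniform Asymptotics]\label{thm:A}
The array $(a_{\bs n})_{\bs n\in\N^d}$ of coefficients of a moderate specification is tame.
\end{theorem}

\begin{theorem}[Laws of Parameters]\label{thm:B}
For every marked specification there is a modulus $q$ such that the following hold for all integers $B\ge1$ and all $\eps$, with $\bs u$ ranging over $[1/B,B]^d$.
\begin{enumerate}
\item The function $(\bs u,n)\mapsto a_n(\bs u)$ is tame with modulus $q$.
\item For every definable $D\subset\R^\ell\times\R\times\R^d$ there is a $q$-definable $\Phi$ such that
\[\left|\PP_{\bs u}\bigl((x,n,\bs X_n)\in D\bigr)-\Phi(x,\bs u,n)\right|\le\eps\qquad\text{whenever }a_n(\bs u)\neq0.\]
\item There is a $q$-definable $\Phi\ge0$ such that
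\[\sum_{\bs j\in\N^d}\left|\PP_{\bs u}(\bs X_n=\bs j)-\Phi(\bs u,n,\bs j)\right|\le\eps\qquad\text{whenever }a_n(\bs u)\neq0.\]
\end{enumerate}
\end{theorem}

By Part~1 and (O1), on each residue class $a_n(\bs 1)$ is ultimately zero or ultimately nonzero. In the next theorem, definable functions may involve arbitrary real constants, which are treated as values of the variable $x$ above.

\begin{theorem}[Limit Laws]\label{thm:C}
Consider a marked specification and let $n\to\infty$ in a residue class modulo $q$ where $a_n(\bs1)$ is ultimately nonzero. Let the weights be a definable function $\bs u(n)$ with values in some $[1/B,B]^d$, for instance $\bs u=\bs 1$.
\begin{enumerate}
\item For every definable $\phi:\R\times\R^d\to\R^r$, the vector $\phi(n,\bs X_n)$ converges in law in $[-\infty,\infty]^r$.
\item Let $d=1$. Assume that for some sequences $\mu_n$ and $\sigma_n>0$, the variables $(X_n-\mu_n)/\sigma_n$ converge in law along a subsequence to a nonconstant real variable $X$. Then there are definable $\mu,\sigma$ such that $(X_n-\mu(n))/\sigma(n)$ converges in law to $X$ along the whole class.
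\item Assume moreover that $X$ has no atoms. For $0\le b<q$, let $j_b(y)$ be the largest integer that is congruent to $b$ modulo $q$ and at most $\mu(n)+\sigma(n)y$. Then the function
\[y\mapsto\sigma(n)\,\PP\bigl(X_n=j_b(y)\bigr)\]
converges in $L^1(\R)$ to a function $p_b$, and $X$ has density $(p_0+\dots+p_{q-1})/q$.
\end{enumerate}
\end{theorem}

\begin{example}
For $\Seq(\mathcal Z)\times\Cyc(\mathcal U\times\mathcal Z)$, the probability $\PP(X_n=j)$ is proportional to $1/j$ for $1\le j\le n$. The natural normalization is $\ln X_n/\ln n$, whose limit is uniform on $[0,1]$. This is why Part~1 allows normalizations that are not affine. There are always enough of them: by Theorem~\ref{thm:B}(2), the distribution function of $X_n$ is itself uniformly within $\eps$ of a definable function.
\end{example}

Along curves, tameness gives asymptotic equivalents. In particular, this covers all diagonals of moderate specifications.
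\begin{corollary}\label{cor:equiv}
Let $b(n)=a_{\bs P(n)}$, where $a$ comes from a moderate specification and $\bs P\in\N[n]^d$. On each residue class modulo $q$, either $b(n)$ is ultimately zero, or $b(n)\sim c\,\Phi(n)$ with $c>0$ and $\Phi$ definable.
\end{corollary}
\begin{proof}
On the class, $b\approx_\eps\Phi_\eps$ with $\Phi_\eps$ definable. If $\Phi_1$ is not ultimately zero, it is ultimately positive, and $\Phi_\eps/\Phi_1$ has a limit. Thus the upper and lower limits of $b/\Phi_1$, which lie in $[1/e,e]$, differ by a factor at most $e^{2\eps}$, for every $\eps$.
\end{proof}

\section{Integrals of Definable Functions}\label{sec:int}

\begin{theorem}\label{thm:int}
Let $f:\R^\ell\times\R^r\to[0,\infty]$ be definable. For every $\eps$ there is a definable $I:\R^\ell\to[0,\infty]$ such that
\[\int_{\R^r}f(x,\bs y)\,d\bs y\approx_\eps I(x)\qquad\text{for all }x\in\R^\ell.\]
\end{theorem}
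It follows from the existence of approximate antiderivatives. A prime denotes $\partial/\partial y$.

\begin{proposition}\label{prop:anti}
Let $f:\R^\ell\times\R\to[0,\infty)$ be definable. For every $\eps$ there is a definable $G$ such that, for each $x$, one has $G'(x,y)\approx_\eps f(x,y)$ for all but finitely many $y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Integration preserves the relation $\approx_\eps$, so by Tonelli's theorem it is sufficient to treat $r=1$. If $f(x,\cdot)$ is infinite on an interval, put $I(x)=\infty$. Otherwise it is infinite at finitely many points, which can be ignored. The exceptional points of the proposition are bounded in number by (O1). The sum of the increments of $G(x,\cdot)$ over the intervals that they delimit is the required definable function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
It is sufficient to construct $G$ on each cell of a finite decomposition. Cells whose fibers over $x$ are points need no treatment, and $G=0$ works where $f=0$. Consider a cell whose fibers are open intervals and where $f>0$. Say that a nowhere zero function $g$ has \emph{bounded ratio} if $\sup|g|\le C\inf|g|$ on each fiber, with $C$ independent of $x$.

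\medskip\noindent\emph{A sufficient condition.}
Assume that $f=gW'$, where $g,W$ are definable and $g$ has bounded ratio. Let $c(x)$ be the infimum of $|g|$ on the fiber. Cut the cell according to the sign of $g$ and to the integer $j$ such that $e^{j\eps}\le|g|/c<e^{(j+1)\eps}$. There are finitely many parts, and $G=\pm e^{j\eps}cW$ works on each of them.

\medskip\noindent\emph{Candidates.}
Define
\[g_0=f,\qquad\lambda_n=g_n'/g_n,\qquad g_{n+1}=f/\lambda_n,\qquad h_n=g_n/g_{n+1},\]
as long as $g_n'\ne0$. Then
\[f=g_0\cdot y'=g_{n+1}\cdot(\ln|g_n|)'=h_n^{-1}\cdot g_n'.\]
It is therefore sufficient that one of the $g_n$ or $h_n$ have bounded ratio. This is the case on a cell where some $g_n'$ vanishes identically. Thus for any given $N$, after refining the decomposition, we may assume that $g_0,\dots,g_{N+2}$ are defined, nowhere zero and analytic on the fibers.

\medskip\noindent\emph{An algebraic relation.}
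We claim that there are $N$ and $\Delta\ge1$, depending only on $f$, such that on each fiber $g_0,\dots,g_N$ satisfy a nonzero real polynomial equation of degree at most~$\Delta$.

Take the systems given by (O2) for $f$. Let $s$ bound their numbers of unknowns, and put $N=2s+2$. For fixed $x$, their nonsingular solutions are covered by countably many analytic branches $y\mapsto\bs t(y)$. One branch has $t_1(y)=f(x,y)$ at uncountably many points of the fiber, hence on a subinterval. There, implicit differentiation shows that $g_n=P_n/Q$ for $n\le N$. Here $P_n$ and $Q$ are polynomials in the at most $N$ functions $y,e^y,t_j,e^{t_j}$, of degrees bounded by some $\Delta_0$ independent of $x$, and $Q$ does not vanish identically on the subinterval.

The polynomials $Q^\Delta\prod_n(P_n/Q)^{\alpha_n}$ with $\sum\alpha_n\le\Delta$ are $\binom{\Delta+N+1}{N+1}$ in number, and lie in a space of dimension $\binom{\Delta\Delta_0+N}{N}$. For large $\Delta$ they are linearly dependent. The resulting equation extends to the whole fiber by analyticity, which proves the claim.

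\medskip\noindent\emph{Three cases.}
Put $\delta=1/(4\Delta)$. Refine the decomposition so that each of $|h_1|,\dots,|h_{N+1}|$ stays in one of the ranges $(0,\delta)$, $[\delta,2]$, $(2,\infty)$. If one of them is in $[\delta,2]$, it has bounded ratio.

Otherwise, $|1-h_{n+1}|\ge1/2$ for $1\le n\le N$. The definitions give $\lambda_n=h_n\lambda_{n-1}$ and $h_n'/h_n=\lambda_n-\lambda_{n+1}$, whence
\[(1/h_n)'=-(1-h_{n+1})\lambda_{n-1}.\]
If $|h_n|>2$ for some $1\le n\le N$, then $1/h_n$ is monotone and varies by at most $1/2$ on each fiber. Thus $\int|\lambda_{n-1}|\le1$ and $g_{n-1}$ has bounded ratio.

In the remaining case, $|\lambda_n|<\delta|\lambda_{n-1}|$ for $1\le n\le N$. Fix a fiber, and let $M=\binom{\Delta+N+1}{N+1}$ bound the number of terms of the polynomial equation. For two distinct nonzero terms, the logarithm of the absolute value of their quotient has the form
\[L=\text{constant}+\sum\alpha_n\ln|g_n|,\]
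with integers $|\alpha_n|\le\Delta$ that are not all zero. If $n_0$ is the first index with $\alpha_{n_0}\ne0$, then
\[|L'|\ge|\lambda_{n_0}|\left(1-\frac{\Delta\delta}{1-\delta}\right)\ge\frac{|\lambda_N|}2.\]
So $L$ is monotone, and the integral of $|\lambda_N|$ over the set $\{|L|\le\ln M\}$ is at most $4\ln M$. These sets cover the fiber: as the terms add up to zero, the two largest ones at any point are within a factor $M$ of each other. Hence $\int|\lambda_N|\le4M^2\ln M$ on each fiber, and $g_N$ has bounded ratio.
\end{proof}

\begin{example}
For $f=1/(y\ln y)$ one finds $g_1=-1/(1+\ln y)$ and $g_2=-1-1/\ln y$. The latter has bounded ratio for $y>2$, and $G=\ln(1+\ln y)$ works for large $y$.
\end{example}

\section{Sums over Lattice Points}\label{sec:sums}

\subsection{From Sums to Integrals}
A definable approximation of an array says nothing about its own values between lattice points. The first lemma deals with this difficulty. Its proof is the classical covering argument for tame sets, see~\cite{YC}.

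\begin{lemma}\label{lem:cube}
For every definable family of sets $E\subset\R^r$ there is an integer $L$ such that each member containing $\{0,\dots,L\}^r$ contains a cube $\bs a+[0,1]^r$ with $\bs a\in\{0,\dots,L-1\}^r$.
\end{lemma}
\begin{proof}
We show by induction on $r$ that, in a definable family of sets $Z$ with empty interior, each member meets $O(L^{r-1})$ of these $L^r$ cubes. For $r=1$ the sets have bounded cardinality. In general, a connected component of $Z$ that meets a cube either lies in its interior or meets one of its faces. The first case concerns $O(1)$ cubes. The faces lie in $r(L+1)$ coordinate hyperplanes. For all but $O(1)$ of them, the slice of $Z$ has empty interior in the hyperplane, by (O1), and so it meets $O(L^{r-2})$ faces. Each of the other hyperplanes contains $L^{r-1}$ faces. This gives the bound.

Apply it to the boundary of $E$. For large $L$, some cube avoids this boundary. Having its vertices in $E$, it is contained in $E$.
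\end{proof}

For $t:\Z^r\to\R$, write $\TV(t)$ for the sum of $|t(\bs l)-t(\bs l')|$ over all edges $\{\bs l,\bs l'\}$ of the grid~$\Z^r$.

\begin{lemma}\label{lem:riemann}
Let $\phi:\R^\ell\times\R^r\to[0,\infty)$ be definable and $\eps\le1/2$. There are a definable $\Theta\ge0$ and a constant $C$ such that
\[\Bigl|\Theta(x)-\sum t\Bigr|\le4\eps\sum t+C\,\TV(t)\]
for every $x$ and every finitely supported $t$ with $t\approx_\eps\phi(x,\cdot)$ on $\Z^r$.
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. Otherwise take $L$ from Lemma~\ref{lem:cube} for the family of sets $\{\bs y:\phi(x,\bs l+\bs y)\ge c\}$, with parameters $x,\bs l,c$. Put
\[\psi(x,\bs y)=\sup_{\bs a\in\bs y+[0,L]^r}\ \inf_{\bs a+[0,1]^r}\phi(x,\cdot).\]
Let $\bs y\in\bs l+(-1,0]^r$ with $\bs l\in\Z^r$, and let $t^-(\bs l),t^+(\bs l)$ be the minimum and maximum of $t$ on the box $\bs l+\{0,\dots,L\}^r$. Each cube in the supremum contains a point of this box, so $\psi\le e^\eps t^+(\bs l)$. Lemma~\ref{lem:cube} gives $\psi\ge e^{-\eps}t^-(\bs l)$. Since an edge belongs to at most $(L+1)^r$ boxes, $\sum(t^+-t^-)\le(L+1)^r\TV(t)$. It remains to integrate these bounds and to apply Theorem~\ref{thm:int} to $\psi$, using $e^{2\eps}-1\le4\eps$.
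\end{proof}

\subsection{The Summation Theorem}
Let $w:\Omega\times\N^s\to[0,\infty)$ be tame with modulus~1, extended by zero outside $\N^s$. Let $A$ be an integer matrix such that $w(x,\cdot)$ has finite support on each fiber $\{\bs p:A\bs p=\bs n\}$. For $D\subset\Omega\times\R^s$, put
\[S_D(x,\bs n)=\sum_{A\bs p=\bs n,\ (x,\bs p)\in D}w(x,\bs p),\]
and write $S$ for the sum over the whole fiber. The variable $x$ is omitted when it plays no role.

For $\bs v\in\Z^s$, say that $\bs p$ is \emph{$K$-deep along $\bs v$} if $p_\alpha\ge K$ whenever $v_\alpha\neq0$. The error of summation is measured by
\[V_{\bs v,K}(x,\bs n)=\sum_{\substack{A\bs p=\bs n\\ \bs p\ K\text{-deep along }\bs v}}\max\bigl(0,\ w(\bs p)-w(\bs p-\bs v)\bigr).\]

\begin{theorem}\label{thm:sum}
There are a modulus $q$ and a finite set $\mathcal V\subset\Z^s\cap\ker A$, depending only on $A$, with the following property. For every definable $D$ and every $\eps$ there is a constant $C$ such that, for every integer $K\ge C$, some $q$-definable $\Phi\ge0$ satisfies
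\[|S_D-\Phi|\le\eps S+C\sum_{\bs v\in\mathcal V}V_{\bs v,K}\qquad\text{for all }(x,\bs n).\]
\end{theorem}
The point is that $C$ does not depend on $K$.
\begin{proof}
The small coordinates are enumerated and the large ones are integrated.

\medskip\noindent\emph{Partition of unity.}
Let $\chi$ be $0$ on $(-\infty,K]$, be $1$ on $[2K,\infty)$ and be affine in between. For $I\subset\{1,\dots,s\}$, put
\[\chi_I(\bs p)=\prod_{\alpha\in I}\chi(p_\alpha)\prod_{\alpha\notin I}(1-\chi(p_\alpha)).\]
These functions add up to~1. Let $\Z^I$ be the group of integer vectors supported on $I$, and $\Lambda_I=\Z^I\cap\ker A$. Choose a basis of each $\Lambda_I$, and let $\mathcal V$ be the union of these bases. Let $q\ge1$ annihilate the torsion of the cokernel of $A$ restricted to $\Z^I$, for every $I$.

\medskip\noindent\emph{Cosets.}
Fix $I$, with basis $\bs v_1,\dots,\bs v_r$. In the fiber of $\bs n$, the support of $w\chi_I$ is covered by cosets of $\Lambda_I$. There is one for each vector $\bs c$ supported outside $I$, with entries in $\{0,\dots,2K\}$, such that $\bs n-A\bs c\in A\Z^I$. By the choice of $q$, this last condition says that $\bs n-A\bs c$ lies in the real span of $A\Z^I$ and is congruent modulo $q$ to an element of $A\Z^I$. It is thus a $q$-definable condition on $\bs n$. As the group $A\Z^I$ is free, there is a fixed rational matrix $R$ such that $\bs b=\bs c+R(\bs n-A\bs c)$ is a point of the coset.

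\medskip\noindent\emph{Sum over a coset.}
We may assume $\eps\le1$. Let $\tilde w\ge0$ be definable with $w\approx_{\eps/8}\tilde w$. Apply Lemma~\ref{lem:riemann}, with $\eps/8$, to
\[\bs y\mapsto(\tilde w\,\chi_I\bs 1_D)(x,\bs b+y_1\bs v_1+\dots+y_r\bs v_r),\]
regarded as a single definable family with parameters $(x,K,\bs b)$. This gives a definable function $\Theta_I(x,K,\bs b)$ and a constant independent of $K$. Let $\Phi$ be the sum of the $\Theta_I$ over all $I$ and all the cosets. It is $q$-definable. It differs from $S_D$ by at most $\eps S/2$ plus a constant times the sum of the total variations of the functions $w\chi_I\bs1_D$ on the cosets.

\medskip\noindent\emph{Variation.}
Consider a line of direction $\bs v=\bs v_j$ and put $t=w\chi_I$. By (O1), $\bs1_D$ changes value at most $C_D$ times on the line, for some constant $C_D$. Since $t$ has finite support, its maximum on the line is at most its variation, which is twice the sum of its positive increments. So the variation of $t\bs1_D$ is at most $2(1+C_D)$ times that sum. If $t(\bs p)>0$, then $\bs p$ is $K$-deep along $\bs v$, and
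\[t(\bs p)-t(\bs p-\bs v)\le\frac{|\bs v|_1}Kw(\bs p)+\max\bigl(0,\ w(\bs p)-w(\bs p-\bs v)\bigr).\]
Summing over the fiber gives at most $|\bs v|_1S/K+V_{\bs v,K}$. For large $K$, the terms in $S/K$ contribute at most $\eps S/2$ altogether.
\end{proof}

\subsection{Flat Terms}
\begin{definition}
A function $w\ge0$ on $\N^s$ is \emph{flat} if for all $\bs v\in\Z^s$ and $\delta>0$ there is $K$ such that
\begin{equation}\label{eq:flat}
w(\bs p+\bs v)\,w(\bs p-\bs v)\ge e^{-\delta}w(\bs p)^2
\end{equation}
for every $\bs p$ that is $K$-deep along $\bs v$.
\end{definition}
Products of flat functions are flat, and so are $p_\alpha!$ and $1/p_\alpha!$. Multiplication by $\bs x^{\bs p}$, with $\bs x$ positive, does not affect~\eqref{eq:flat}.

\begin{lemma}\label{lem:flat}
If \eqref{eq:flat} holds with $\delta=M^{-2}\ln2$ at the points $\bs p+j\bs v$, $0\le j<M$, then
\[w(\bs p)-w(\bs p-\bs v)\le\frac2M\,w(\bs p+M\bs v).\]
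\end{lemma}
\begin{proof}
We may assume $w(\bs p)>w(\bs p-\bs v)$. By~\eqref{eq:flat}, $w(\bs p+j\bs v)>0$ for $-1\le j\le M$. Let $\rho=w(\bs p)/w(\bs p-\bs v)$. Then $w(\bs p+j\bs v)/w(\bs p+(j-1)\bs v)\ge e^{-j\delta}\rho$ for $1\le j\le M$, so that $w(\bs p+M\bs v)\ge\rho^Mw(\bs p)/2$. Finally $\rho^M\ge M(\rho-1)\ge M(1-1/\rho)$.
\end{proof}
Thus if $w$ is flat, $V_{\bs v,K}\le2S/M$ for $\bs v\in\ker A$ and large $K$, and Theorem~\ref{thm:sum} shows that $S$ is tame.

\begin{corollary}\label{cor:hyper}
Let $L_1,\dots,L_t$ be affine forms with integer coefficients, and let
\[S(\bs x,\bs n)=\sum_{\bs k}\bs x^{\bs k}\prod_{j=1}^tL_j(\bs n,\bs k)!^{\pm1},\]
where the sum is over the $\bs k\in\N^r$ that make all $L_j$ nonnegative. If each of these sums has finitely many terms, then $S$ is tame on $(0,\infty)^r\times\N^d$.
\end{corollary}
\begin{proof}
Take the values of the $L_j$ as additional coordinates. The summand becomes flat, and it is tame by Stirling's formula.
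\end{proof}

\section{Coefficients of Constructible Generating Functions}\label{sec:coeff}

\subsection{Profiles}
For a tree, let $k_{ij}$ be the number of edges from a node of type $i$ to a child of type $j$, where $Y_j$ occurs in $H_i$. For a $\Cyc$ type, let $r_i=k_i-m_i$. These numbers satisfy
\begin{equation}\label{eq:lin}
\begin{gathered}
m_j=\delta_{j1}+\sum_ik_{ij}\quad\text{(all $j$)},\qquad m_i=k_{ij}+k_{il}\quad\text{(sums)},\\
k_{ij}=k_{il}=m_i\quad\text{(products)},\qquad k_{ij}=m_i+r_i\quad\text{(cycles)}.
\end{gathered}
\end{equation}
A \emph{profile} is any solution $\bs p=(m_i,k_{ij},r_i)\in\N^s$ of these equations. The degree is a linear function of the profile.

For $\bs p\in\N^s$, let $J=\{i:m_i>0\}$ and
\[\tau(\bs p)=\frac{\sum_T\prod_{(i,j)\in T}k_{ij}}{\prod_{i\in J}m_i},\]
where $T$ runs over the spanning trees of $J$ directed away from the vertex~1. According to the six forms of $H_i$, let $c_i(\bs p)$ be
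\[c^{m_i},\qquad1,\qquad\frac{m_i!}{k_{ij}!\,k_{il}!},\qquad1,\qquad\frac{m_i^{k_i}}{k_i!},\qquad\gamma(m_i,r_i),\]
where $0^0=1$ and
\[\gamma(m,r)=[y^{m+r}]\Bigl(\ln\frac1{1-y}\Bigr)^m.\]
The next formula is classical, see~\cite{Good,BR98}.

\begin{lemma}\label{lem:good}
The total weight of the trees with profile $\bs p$ is $w(\bs p)=\tau(\bs p)\prod_ic_i(\bs p)$.
\end{lemma}
\begin{proof}
Set the variables $z_h$ to~1. In every case $c_i$ is the coefficient of $\prod_jy_j^{k_{ij}}$ in $H_i(\bs y)^{m_i}$. We prove the formula with this definition of $c_i$, for arbitrary power series $H_i$.

Both sides vanish if $k_{ij}>0$ for some $i\notin J$. Otherwise the types outside $J$ can be discarded. For the system $Y_i=x_iH_i(\bs Y)$, $i\in J$, Good's inversion formula~\cite{Good} reads
\[[\bs x^{\bs m}]Y_1=[\bs y^{\bs m}]\ y_1\det\Bigl(\delta_{ij}H_i^{m_i}-\frac{y_j}{m_i}\frac{\partial H_i^{m_i}}{\partial y_j}\Bigr)_{i,j\in J}.\]
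It is a polynomial identity in the coefficients of the $H_i$, so it does not require $H_i(\bs 0)\ne0$. Mark the occurrences of $y_j$ in $H_i$ by a new variable and extract the coefficient of its $k_{ij}$th power. The result is $\prod c_i\cdot\det(\delta_{ij}m_i-k_{ij})/\prod m_i$. By~\eqref{eq:lin}, the rows of this last matrix add up to $(1,0,\dots,0)$. The matrix-tree theorem then identifies its determinant with the numerator of $\tau$.
\end{proof}
Note that whether $w(\bs p)$ is positive depends only on the support of $\bs p$.

\begin{lemma}\label{lem:cyc}
The function $\gamma$ is flat, and tame with modulus~1. Moreover, for $m\ge2$,
\[\gamma(m,r)\le2\Bigl(1+\frac{2r}m\Bigr)\gamma(m-1,r),\]
and for $m,r\ge1$ one has $r\,\gamma(m,r)\le(m+r)\,\gamma(m,r-1)$.
\end{lemma}
\noindent The proof is in Appendix~\ref{app:cyc}. It follows, with Stirling's formula, that $w$ is tame with modulus~1.

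\subsection{Overloaded Sets}
The only factors of $w$ that are not flat are the powers $m_i^{k_i}$. Say that a $\Set$ type $i$ is \emph{$K$-overloaded} in $\bs p$ if $m_i\ge K$ and $k_i>m_i^{3/2}$.

\begin{lemma}\label{lem:var}
Let $A$ be as in Theorem~\ref{thm:sum}, $\bs v\in\Z^s\cap\ker A$ and $M\ge1$. Let $O$ be the set of those $\bs p$ in which some $\Set$ type $i$ with $m_i(\bs v)\neq0$ is $K$-overloaded. For all large $K$,
\[V_{\bs v,K}\le\frac2MS+S_O.\]
This also holds, with the same values of $K$, if $w$ is multiplied by $\bs x^{\bs p}$.
\end{lemma}
\begin{proof}
The function $\tau$ is flat: at a $K$-deep point, adding $\pm\bs v$ leaves $J$ unchanged and multiplies each monomial by $1+O(1/K)$.

Consider a factor $m^k$ and the corresponding coordinates $(a,b)$ of $\bs v$. If $a=0$, this factor satisfies~\eqref{eq:flat} with $\delta=0$ at deep points. Otherwise, the second difference of its logarithm is
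\[k\ln\Bigl(1-\frac{a^2}{m^2}\Bigr)+b\ln\frac{m+a}{m-a}.\]
If $\bs p\notin O$ is $K$-deep along $\bs v$, then $m\ge K$ and $k\le m^{3/2}$. The difference is then $O(K^{-1/2})$ at all points $\bs p+j\bs v$, $0\le j<M$. So Lemma~\ref{lem:flat} bounds the terms of $V_{\bs v,K}$ with $\bs p\notin O$. Each of the other terms is at most $w(\bs p)$.
\end{proof}

When only the size is prescribed, overloaded sets are rare.
\begin{proposition}\label{prop:over}
Consider a marked specification, $B\ge1$ and $\delta>0$. For all large $K$, uniformly in $n$ and in $\bs u\in[1/B,B]^d$, the trees of size $n$ having a $K$-overloaded type contribute at most $\delta\,a_n(\bs u)$ to $a_n(\bs u)$.
\end{proposition}
\noindent The proof is in Appendix~\ref{app:over}.

\subsection{Proof of Theorem~\ref{thm:A}}
Let $A$ be the matrix of the following linear equations: those of~\eqref{eq:lin}; those stating that the degree is $\bs n$; and $m_i=n_h$ for the $\Set$ types of the second kind in Definition~\ref{def:moderate}. Only right-hand sides of this form are considered. By Lemma~\ref{lem:good}, $S=a_{\bs n}$.

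A vector of $\ker A$ has $m_i(\bs v)=0$ for the types of the second kind. For large $K$, a type of the first kind is not $K$-overloaded in any tree. Hence $S_O=0$ in Lemma~\ref{lem:var}. Given $\eps$, take $C$ from Theorem~\ref{thm:sum}, then $M\ge2C|\mathcal V|/\eps$, and finally $K$ large. This gives $|a_{\bs n}-\Phi(\bs n)|\le2\eps a_{\bs n}$ for all $\bs n$.\qed

\subsection{Proof of Theorem~\ref{thm:B}}
Multiply $w(\bs p)$ by $\bs u^{\bs j}$, where $\bs j$ is the vector of the numbers of marks of $\bs p$.

First let $A$ be the matrix of~\eqref{eq:lin} together with the size, so that $S=a_n(\bs u)$. An event as in Part~2 is a definable condition on $(x,\bs p)$. By Lemma~\ref{lem:var} and Proposition~\ref{prop:over}, $V_{\bs v,K}\le(2/M+\delta)S$ for large $K$. Choosing $M$ and $\delta$ after the constant $C$ of Theorem~\ref{thm:sum} yields $|S_D-\Phi|\le2\eps S$. For the trivial event this is Part~1. Part~2 follows by dividing the approximation of $S_D$ by that of $S$.

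Next add to $A$ the rows that give $\bs j$, so that $S=a_{n,\bs j}\bs u^{\bs j}$. Sum the inequalities of Theorem~\ref{thm:sum} and Lemma~\ref{lem:var} over $\bs j$, and use Proposition~\ref{prop:over} again. In the same way,
\[\sum_{\bs j}\left|a_{n,\bs j}\bs u^{\bs j}-\Phi(\bs u,n,\bs j)\right|\le2\eps\,a_n(\bs u).\]
Dividing by the approximation of $a_n(\bs u)$ proves Part~3. The modulus is a common multiple of those of the two matrices.\qed

\subsection{A Specification that is not Tame}
\begin{example}\label{ex:wild}
The specification $\Seq(\mathcal Y\times\Set(\mathcal Y\times\Set(\mathcal X)))$ has generating function $1/(1-y\exp(ye^x))$. If its coefficients $a_{n,l}$ were tame, so would be, for $l\ge1$,
\[b_{n,l}=\frac{n!\,l!}{l^n}\,a_{n,l}=\sum_{m=1}^lm^{l-m}\frac{l!}{(l-m)!}\Bigl(1-\frac ml\Bigr)^n.\]
Let $g(\beta)=\max_{m\ge1}(\ln m-\beta m)$, the maximum being over integers. Take a rational $\beta>0$ and $n=\beta l^2$, and let $l\to\infty$ with $n$ and $l$ divisible by the modulus. For fixed $m$, the logarithm of the summand is $l(\ln m-\beta m)+O(\ln l)$. For every $m$, it is at most $l\,g(\beta-\ln l/l)$. Hence $l^{-1}\ln b_{n,l}\to g(\beta)$.

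So $g$ would agree with a definable function at all positive rationals. By (O1) and continuity, it would be analytic on some interval $(0,\beta_0)$. But $g$ is piecewise affine, with corners accumulating at~0. Theorem~\ref{thm:A} therefore needs a hypothesis on the sets.
\end{example}

\section{Limit Laws}\label{sec:limits}
This section proves Theorem~\ref{thm:C}. Throughout, $n$ stays in the given residue class.

\subsection{Existence}
Let $R\subset\R^r$ be a product of intervals. For every $\eps$, Theorem~\ref{thm:B}(2) shows that $\PP(\phi(n,\bs X_n)\in R)$ is within $\eps$ of a definable function of $n$, which has a limit. Hence this probability converges. A continuous function on $[-\infty,\infty]^r$ is a uniform limit of linear combinations of indicators of products of intervals, so its expectation converges too. This proves Part~1.

\subsection{Affine Normalizations}\label{sec:affine}
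Let $F$ be the distribution function of $X$. Choose a continuity point $y_0$ with $p=F(y_0)\in(0,1)$, and $\eps\le\min(p,1-p)/4$. Let $\Phi(n,y)$ be definable and within $\eps$ of $\PP(X_n\le y)$. Define the approximate quantiles
\[\alpha(n)=\inf\{y:\Phi(n,y)\ge p-2\eps\},\qquad\beta(n)=\inf\{y:\Phi(n,y)\ge p+2\eps\}.\]
There are continuity points $y_1<y_2<y_0<y_3<y_4$ such that
\[F(y_1)<p-3\eps,\qquad F(y_2)>p-\eps,\qquad F(y_3)<p+\eps,\qquad F(y_4)>p+3\eps.\]
Far enough in the subsequence, it follows that $(\alpha(n)-\mu_n)/\sigma_n\in[y_1,y_2]$ and $(\beta(n)-\mu_n)/\sigma_n\in[y_3,y_4]$. By (O1), $\alpha(n)<\beta(n)$ are then finite for all large $n$.

By Part~1, $(X_n-\alpha(n))/(\beta(n)-\alpha(n))$ converges in law along the whole class. Along a further subsequence where both normalized quantiles converge, its limit is $cX+c'$ with $c>0$. Absorbing $c$ and $c'$ in the normalization proves Part~2.

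\subsection{Local Limit Theorem}
Since $X_n$ is an integer and $X$ has no atoms, $\sigma=\sigma(n)$ tends to infinity. Fix $b$ and $\eps\le1$. Let $\Phi(n,\cdot)\ge0$ be the definable function given by Theorem~\ref{thm:B}(3) for the weights $\bs u(n)$ and the classes of $n$ and $b$, set to zero at negative arguments. It has at most $C$ monotone pieces, with $C$ independent of $n$. Put
\[f_n(y)=\sigma\,\PP(X_n=j_b(y)),\qquad g_n(y)=\sigma\,\Phi(n,j_b(y)),\qquad h_n(y)=\sigma\,\Phi(n,\mu(n)+\sigma y).\]
Then $\|f_n-g_n\|_1\le q\eps$ and $\|g_n\|_1\le2q$.

For $T>0$, the set $\{g_n>T\}$ is a union of at most $C$ intervals, of total length at most $2q/T$. As $X$ is real and has no atoms, $T$ can be fixed so that, for large $n$, the integral of $f_n$ over $\{g_n>T\}\cup\{|y|>T\}$ is at most $\eps$. Write $\hat g=\min(g,T)\bs1_{[-T,T]}$. Then $\|f_n-\hat g_n\|_1\le(2q+1)\eps$.

The function $\min(h_n,T)$ has variation at most $2CT$, and $g_n(y)$ is a value of $h_n$ at distance less than $q/\sigma$ from $y$. Therefore $\|\hat g_n-\hat h_n\|_1\le2CTq/\sigma$, which tends to~0. For each $y$, $\hat h_n(y)$ is a bounded definable function of $n$, so it converges. By dominated convergence, $\hat h_n$ converges in $L^1$.

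Since $\eps$ is arbitrary, $(f_n)$ is a Cauchy sequence in $L^1$. The average of the $f_n$ over $b$ is the density of $(X_n+U-\mu(n))/\sigma$, with $U$ independent and uniform on $[0,q]$. This variable converges in law to $X$, which proves Part~3.\qed

\section{Effectivity}\label{sec:eff}
By \emph{the oracle} we mean one that decides the first-order sentences of $(\R,0,1,+,\times,<,\exp)$. Whether it is computable is Tarski's exponential function problem. Macintyre and Wilkie~\cite{MW} proved that it is under Schanuel's conjecture; see~\cite{BG} for a recent approach.

\subsection{Algorithm}
\begin{theorem}\label{thm:eff}
It is decidable whether a specification is moderate, and the moduli $q$ are computable. Given the oracle, one can compute from the specification and from $\eps,B,D$ formulas defining the functions $\Phi$ of Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{theorem}
\begin{proof}
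The profiles of trees are the solutions of~\eqref{eq:lin} with certain supports. They form an effective finite union of sets $\bs b+\N\bs h_1+\dots+\N\bs h_t$. The first condition of Definition~\ref{def:moderate} holds on such a set exactly when either all the $m_i(\bs h_j)$ vanish, or $k_i(\bs h_j)>0$ implies $m_i(\bs h_j)>0$. In that case a constant $C$ is read off. The second condition is linear. The moduli and the sets $\mathcal V$ are obtained from Smith normal forms.

The functions $\Phi$ are built in four steps.
\begin{enumerate}
\item Write down a definable approximation of $w$. The error terms in Stirling's formula and in Appendix~\ref{app:cyc} are effective.
\item Find the integer $L$ of Lemma~\ref{lem:cube} and the bound $C_D$ in the proof of Theorem~\ref{thm:sum}. For each candidate value the required property is a first-order sentence, so successive values can be submitted to the oracle.
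\item For each integration, enumerate all pairs formed by a formula for $G$ and a bound on the number of exceptional points, until the oracle confirms the conclusion of Proposition~\ref{prop:anti}. That proposition guarantees termination.
\item The constant $C$ of Theorem~\ref{thm:sum} is now known. Compute $K$ from Lemma~\ref{lem:var} and Proposition~\ref{prop:over}, whose proofs are effective, and return the sum of the $\Theta_I$ over the cosets.\qedhere
\end{enumerate}
\end{proof}

With the oracle, the limit of a definable function can be approximated by dichotomy. So the constant $c$ of Corollary~\ref{cor:equiv} is computable to any precision, as is the limit probability of any definable event. Moreover, if $X_n$ has an affine limit law without atoms, then $p=1/2$ and $\eps=1/8$ are admissible in Section~\ref{sec:affine}. In that case a correct normalization and the limit distribution function are computed from the specification and the weights alone.

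\subsection{Necessity of the Oracle}
\begin{theorem}\label{thm:tarski}
The following problem is Turing equivalent to the oracle: given a marked specification and integers $B,N$, decide whether some $\bs u\in[1/B,B]^d$ satisfies $a_n(\bs u)=\Theta(n^N)$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Compute $\Phi\approx_1a_n(\bs u)$ by Theorem~\ref{thm:eff}. The condition on $\bs u$ says that, for each residue class, the definable function $\Phi/n^N$ has a finite nonzero limit. So the problem is expressed by a first-order sentence.

Conversely, Macintyre and Wilkie~\cite{MW} proved unconditionally that the theory of the real exponential field is axiomatized by a recursive set of sentences together with the true existential sentences. Since this theory is complete, it is sufficient to enumerate the true existential sentences.

Introduce new unknowns to remove inequalities and to name subterms, and write each unknown as a difference of positive ones. An existential sentence then states the solvability in positive reals of finitely many equations, each side of which is one of $1$, $u_a$, $u_a+u_b$, $u_au_b$, $e^{u_a}$. Replace each equation $E=E'$ by $vE=1$ and $vE'=1$, with a new unknown $v$. Replacing also $e^{u_a}$ by $e^{zu_a}$, the system takes the form $G_j(1,\bs u)=1$, $0\le j\le N$. Now
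\[\prod_{j=0}^N\frac1{1-zG_j(z,\bs u)}\]
is the generating function of a marked specification. Its $j$th factor has a unique pole of least modulus. This pole $\rho_j$ is simple and positive, and equals~1 exactly when $G_j(1,\bs u)=1$. Thus $a_n(\bs u)=\Theta(\rho^{-n}n^{k-1})$, where $\rho=\min\rho_j$ is attained $k$ times. This is $\Theta(n^N)$ if and only if $\bs u$ solves the system. The sentence is therefore true exactly when the problem has a positive answer for some $B$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Positivity and o-minimality are enough to obtain uniform asymptotics and limit laws without distinguishing types of singularities. Several questions are not settled by this approach.

\paragraph{Explicit laws}
The limit laws are proved to exist and are computed to any precision, but they are not identified in closed form. A list of the possible scales $\sigma(n)$, comparable to the list of critical exponents in~\cite{BD}, remains to be found.

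\paragraph{Expansions and complexity}
The results concern leading terms, whereas those of~\cite{PS} give complete expansions in one variable. The algorithm of Theorem~\ref{thm:eff} contains unbounded searches and is not meant to be practical. It also uses the oracle for context-free specifications, where we do not know whether this is necessary.

\paragraph{Other constructions}
Sets and cycles with finitely many allowed cardinalities are polynomials with rational coefficients, so they are covered. Other cardinality constraints need analogues of Lemma~\ref{lem:cyc} and Proposition~\ref{prop:over}. Unlabeled sets and cycles are not covered, because their profiles have infinitely many coordinates.

\appendix
\section{Proof of Lemma~\ref{lem:cyc}: Cycles}\label{app:cyc}
With $k=m+r$, one has $\gamma(m,r)=\frac{m!}{k!}\stir km$, where $\stir km$ is a Stirling cycle number. Uniform estimates of these numbers are classical~\cite{Temme}. We derive what is needed from the local limit theorem for sums of independent Bernoulli variables, see~\cite{Pitman}: if such a sum $W$ has mean $\mu$ and variance $\sigma^2$, then for every integer $j$, with an absolute implied constant,
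\[\sigma\,\PP(W=j)=\frac1{\sqrt{2\pi}}\,e^{-(j-\mu)^2/2\sigma^2}+O(1/\sigma).\]

\paragraph{Both arguments large}
Let $\theta>0$ and let $W_k$ be a sum of independent Bernoulli variables with parameters $\theta/(\theta+j)$, $0\le j<k$. Expanding its probability generating function gives
\begin{equation}\label{eq:stir}
\stir km=\frac{\Gamma(\theta+k)}{\Gamma(\theta)\,\theta^m}\,\PP(W_k=m).
\end{equation}
For $m,r\ge1$, define $\theta$ by $\theta\ln(1+k/\theta)=m$, and $\beta>0$ by $\beta^2=m-\theta k/(\theta+k)$. Both are definable. Comparing monotone sums with integrals shows that $W_k$ has mean $m+O(1)$ and variance $\beta^2+O(1)$. With $\xi=k/\theta$,
\[\frac{\beta^2}{\min(m,r)}=\frac{\ln(1+\xi)-\xi/(1+\xi)}{\min\bigl(\ln(1+\xi),\ \xi-\ln(1+\xi)\bigr)}.\]
This is a positive continuous function of $\xi$, with limit~1 at $0$ and at $\infty$. Thus $\beta\to\infty$ when $\min(m,r)\to\infty$, and then
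\begin{equation}\label{eq:llt}
\PP(W_{k'}=m')\sim\frac1{\beta\sqrt{2\pi}}\qquad\text{for }(k',m')=(k,m)+O(1),
\end{equation}
with the same value of $\theta$.

On $(0,\infty)$, $\Gamma$ is within a factor $e^\eps$ of a definable function: take $1/x$ near~0, Stirling's formula near $\infty$ and a step function in between. So \eqref{eq:stir} and~\eqref{eq:llt} give a definable approximation of $\gamma$ when $\min(m,r)\ge K_1$, for $K_1$ large. They also give~\eqref{eq:flat} there, because $\Gamma(\theta+k)$ is log-convex in $k$, $\theta^{-m}$ is geometric and factorials are flat.

\paragraph{One argument bounded}
Finitely many rows and columns remain. First, $\gamma(0,r)=0$ for $r>0$. For fixed $m\ge1$, $\stir km/(k-1)!$ is the elementary symmetric function of degree $m-1$ in $1,1/2,\dots,1/(k-1)$, whence $\gamma(m,r)\sim m(\ln r)^{m-1}/r$. For fixed $r$, $\gamma(m,r)$ is a polynomial in $m$ with rational coefficients, positive for $m\ge1$. This completes the proof of tameness.

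If a point of one of these rows or columns is $K$-deep along $\bs v$, with $K>K_1$, then $\bs v$ is parallel to that row or column. The same estimates then give~\eqref{eq:flat} for large $K$.

\paragraph{The two inequalities}
Let $\varphi=\sum_{j\ge0}y^j/(j+1)$, so that
\[\gamma(m,r)=[y^r]\varphi^m=\sum_{j_1+\dots+j_m=r}\ \prod_{h=1}^m\frac1{j_h+1}.\]
In each term, at least half of the $j_h$ are at most $2r/m$. By symmetry,
\[\gamma(m,r)\le2\sum_{0\le j\le2r/m}\frac{\gamma(m-1,r-j)}{j+1}.\]
Adding $j$ to the first index divides a term by at most $j+1$. So each summand above is at most $\gamma(m-1,r)$, which gives the first inequality. For the second one, $\varphi'\le\varphi+y\varphi'$ coefficientwise, and therefore
\[r\,\gamma(m,r)=m[y^{r-1}]\varphi'\varphi^{m-1}\le m[y^{r-1}](\varphi+y\varphi')\varphi^{m-1}=(m+r-1)\gamma(m,r-1).\]
This proves the lemma.\qed

\section{Proof of Proposition~\ref{prop:over}: Overloaded Sets}\label{app:over}
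Constants denoted by $c$ and $C$ are positive and computable from the specification. We construct a finite set $\mathcal W\subset\Z^s$ and a function $\eta(K)\to0$ with the following property. If $\bs p$ is a profile with $w(\bs p)>0$ and a $K$-overloaded type $i$, then some profile $\bs p''\in\bs p+\mathcal W$ of the same size satisfies
\begin{equation}\label{eq:gain}
w(\bs p)\le\eta(K)\,w(\bs p'').
\end{equation}
This proves the proposition: each $\bs p''$ comes from at most $|\mathcal W|$ profiles $\bs p$, and the factor $\bs u^{\bs j}$ changes by a factor at most $B^C$.

The profile $\bs p''$ is obtained by inserting nodes of type $i$, which gains a large factor, and then restoring the size, which loses a bounded one.

\paragraph{Where to insert}
This step is a pumping argument in the manner of Ogden~\cite{Ogden}. Call a type $j$ \emph{expandable} in either of the following cases:
\begin{itemize}
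\item[(a)] $j$ is a $\Set$ or $\Cyc$ type, and some tree whose root has the type of its argument contains a node of type $i$;
\item[(b)] some tree with root of type $j$ has a hole of type $j$ in place of one subtree, and contains a node of type $i$ outside the path from the root to the hole.
\end{itemize}
For each expandable $j$, fix one such tree $U_j$ and one such node of type $i$ in it. As $i$ is a $\Set$ type, we may assume that this node has no children.

A tree without nodes of expandable type has $m_i\le2^\nu$. Indeed, by (a), all proper ancestors of nodes of type $i$ are sums or products. By (b), along any path from the root, the products having nodes of type $i$ in both subtrees have distinct types. So for $K>2^\nu$, the profile $\bs p$ has $m_j>0$ for some expandable $j$.

\paragraph{Insertion}
In each tree with profile $\bs p$, consider the first node of type $j$ in preorder. In case (b), insert $U_j$ just above it. In case (a), if it has $k$ children, insert $U_j$ as a new child in each of the $k+1$ possible positions. The profile changes by a fixed vector $\bs v\ge\bs0$. The total weight of the resulting trees is at least $c$ times that of the original one, because $(k+1)/(k+1)!=1/k!$ for sets and $(k+1)/(k+1)\ge1/k$ for cycles.

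A resulting tree, pointed at the distinguished node of $U_j$, determines the original tree and the position. Hence $c\,w(\bs p)\le w^\bullet(\bs p+\bs v)$, where $w^\bullet$ is the weight of the trees pointed at a childless node of type $i$. To compute it, apply the general form of Lemma~\ref{lem:good} with $\exp(y)$ replaced by $\xi-1+\exp(y)$ in $H_i$, and differentiate at $\xi=1$. This replaces $m^k$ by $m(m-1)^k$, where $m,k$ are the coordinates of type $i$ of $\bs p+\bs v$. Therefore
\[w(\bs p)\le C\,m\,(1-1/m)^k\,w(\bs p+\bs v)\le C\,m\,e^{-k/m}\,w(\bs p+\bs v).\]
Here $m\le m_i+C$ and $k>m_i^{3/2}$, with $m_i\ge K$. So the factor tends to~0 as $K\to\infty$. The same insertion can be repeated. For any fixed $Q\ge1$, the profile $\bs p'=\bs p+Q\bs v$ thus satisfies $w(\bs p)\le\eta_1(K)w(\bs p')$, with $\eta_1(K)\to0$.

\paragraph{Removal}
By Dickson's lemma, every profile has the form $\bs b+\sum_l N_l\bs h_l$ with $N_l\in\N$. Here $\bs b$ lies in a fixed finite set of profiles, and the $\bs h_l$ are finitely many fixed nonzero solutions in $\N^s$ of the homogeneous version of~\eqref{eq:lin}. Take for $Q$ a common multiple of the nonzero sizes of the~$\bs h_l$.

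Decompose $\bs p'$ in this way and let $\bs h$ be the vector with the largest coefficient. That coefficient is at least $cP$, where $P=|\bs p'|_1\ge K$. So every coordinate of $\bs p'$ in the support of $\bs h$ lies between $cP$ and $P$. The profiles $\bs p'+N\bs h$, $N\in\N$, have the same support as $\bs p'$, hence positive weight. As there are finitely many trees of each size, $\bs h$ has positive size.

Let $\bs p''=\bs p'-t\bs h$, where $t$ is the bounded integer for which $t\bs h$ and $Q\bs v$ have the same size. For large $K$, this is a profile with the same support as $\bs p'$ and the same size as $\bs p$. We check that each factor of $w$ is multiplied by at least $c$ from $\bs p'$ to $\bs p''$.
\begin{itemize}
\item This is clear for $\tau$ and for the constant leaves.
\item For a sum, the factorials of the numerator and of the denominator lose the same number of factors, all of order $P$.
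\item For a set, if $(m,k)$ decreases by $(a,b)\ne(0,0)$, the quotient is
\[\Bigl(1-\frac am\Bigr)^{k-b}\cdot\frac{k!}{(k-b)!\,m^b}.\]
The first factor is at least $c$ because $a=0$ or $m\ge cP\ge ck$. The second is at least $c$ because $b=0$ or $k\ge cP\ge cm$.
\item For a cycle, $m$ decreases only if $m\ge cr$, and $r$ decreases only if $r\ge cm$. The inequalities of Lemma~\ref{lem:cyc} apply.
\end{itemize}
Thus $w(\bs p')\le Cw(\bs p'')$, which gives~\eqref{eq:gain}.\qed

\end{document}
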